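# A short proof of Reshetnyak-type lower semicontinuity for plasticity coupled with Sobolev damage

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crismale and Orlando used concentration compactness to prove that the plastic potential of linearised elasto-plasticity is lower semicontinuous when the damage variable converges weakly in $W^{1,n}$. We deduce their theorem from Reshetnyak's classical theorem by inserting one explicit cut-off function. The only lemma needed follows from integration by parts and Fubini's theorem. The same proof works for damage in $W^{1,\gamma}$ with any $\gamma>1$, and for integrands that are not of product form.

## 1. Introduction

### The statement

Let $n\ge2$, let $\Omega\subset\mathbb R^n$ be bounded and open, and let $\mathbb M$ be the space of symmetric $n\times n$ matrices. The space $BD(\Omega)$ consists of the $u\in L^1(\Omega;\mathbb R^n)$ whose symmetrised gradient $\mathrm Eu$ is a finite measure. Weak* convergence in $BD(\Omega)$ means that $u_k\to u$ in $L^1$ and $\mathrm Eu_k\overset{*}{\rightharpoonup}\mathrm Eu$ in the dual of $C_0(\Omega;\mathbb M)$. In particular, $\sup_k|\mathrm Eu_k|(\Omega)<\infty$.

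For $\alpha\in W^{1,\gamma}(\Omega)$, let $\tilde\alpha(x)$ be the Lebesgue value of $\alpha$ if $x$ is a Lebesgue point, and $0$ otherwise. This is the usual precise, or quasicontinuous, representative. Recall that $\mathcal H^{n-1}$-almost every point is a Lebesgue point of $\alpha$ [8, §§4.7–4.8], and that $|\mathrm Eu|$ vanishes on $\mathcal H^{n-1}$-null sets [1]. So if $p=\mathrm Eu-e$ with $u\in BD(\Omega)$ and $e\in L^1(\Omega;\mathbb M)$, then $|p|$-almost every point is a Lebesgue point of $\alpha$. This gives meaning to the functional

$$
\mathcal G(\alpha,p):=\int_\Omega G\Big(x,\tilde\alpha(x),\frac{dp}{d|p|}(x)\Big)\,d|p|(x).
$$

**Theorem.** *Let $\gamma,q\in(1,\infty)$. Let $G\colon\Omega\times\mathbb R\times\mathbb M\to[0,\infty]$ be lower semicontinuous, and convex and positively $1$-homogeneous in the last variable. Suppose that*

$$
\alpha_k\rightharpoonup\alpha\ \text{ in }W^{1,\gamma}(\Omega),\qquad
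u_k\overset{*}{\rightharpoonup}u\ \text{ in }BD(\Omega),\qquad
e_k\rightharpoonup e\ \text{ in }L^q(\Omega;\mathbb M),
$$

*and put $p_k=\mathrm Eu_k-e_k$ and $p=\mathrm Eu-e$. Then*

$$
\mathcal G(\alpha,p)\le\liminf_{k\to\infty}\mathcal G(\alpha_k,p_k).
$$

The theorem of Crismale and Orlando [5, Theorem 1.1] is the case in which $\Omega$ is Lipschitz, $\gamma=n$, and

$$
G(x,t,A)=V(t)H(x,A),\qquad 0\cdot\infty=0 .
$$

There $V$ and $H$ are lower semicontinuous with values in $[0,\infty]$, and $H$ is convex and positively $1$-homogeneous in $A$. Such a $G$ is admissible. Indeed, a product of nonnegative lower semicontinuous functions is lower semicontinuous, and convexity and homogeneity persist where $V(t)=\infty$ because $\infty\cdot H=\sup_{m\in\mathbb N}mH$.

### Previous results

- For $\gamma>n$, the damage variables converge uniformly on a Lipschitz domain, and the result follows from Reshetnyak's theorem. See Crismale [3].
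- For $\gamma=n$ and $G=VH$, the result is due to Crismale and Orlando [5]. Theirs is the only proof of that theorem known to me.
- For all $\gamma>1$, Crismale and Orlando [6] treated $G=V(t)|A|$, with $|\cdot|$ the Euclidean norm, assuming that $e_k\to e$ *strongly* in $L^2$. They used a slicing method of Dal Maso, Orlando and Toader [7]. This result does not contain that of [5]. The lack of a result for $\gamma<n$ with weakly convergent elastic strains is discussed in the introductions of [6] and [4].

### What is new

The proof in [5] identifies the limit of $\tilde\alpha_k\mathrm Eu_k$. It starts from the critical embedding $BD\subset L^{n/(n-1)}$ and proves four auxiliary results:

1. a concentration-compactness theorem in $BD$;
2. a concentration lemma for products;
3. a Leibniz rule for $\alpha u$;
4. a structure theorem saying that the defect measure is purely atomic.

It concludes with a mutual singularity argument, Reshetnyak's theorem, and two approximation steps for $V$.

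The proof below needs none of these four results, no embedding theorem for $BD$, and no approximation of the integrand. Since $G\ge0$, we are free to discard part of $p_k$, so there is no need to study the defect. We write down cut-offs $0\le\chi_k\le1$ that do not change the limit of $p_k$, and such that $\tilde\alpha_k$ is uniformly close to a mollification of $\alpha$ wherever $\chi_k>0$. Reshetnyak's theorem then applies to $\chi_kp_k$.

The exponent $n$ plays no role in this argument. To my knowledge, the Theorem is new for $1<\gamma<n$, which includes damage in $H^1$ in three dimensions.

Besides the facts recalled above, Rellich's theorem and elementary measure theory, we use only the following classical result.

**Reshetnyak's theorem** ([10]; see [2, Theorem 2.38]). *Let $U\subset\mathbb R^N$ be open. Let $F\colon U\times\mathbb R^m\to[0,\infty]$ be lower semicontinuous, and convex and positively $1$-homogeneous in the second variable. Then $\mu\mapsto\int_UF\big(z,\frac{d\mu}{d|\mu|}(z)\big)\,d|\mu|(z)$ is sequentially weakly\* lower semicontinuous on the finite $\mathbb R^m$-valued Radon measures on $U$.*

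**Credit for the ingredients.** Identity (1) below is the elementary fact behind slicing in $BD$ [1]. The averaging identity (2) comes from Kaufman's proof of Marstrand's projection theorem [9]. Step 2 in Section 3 is Morrey's classical argument. Logarithmic cut-offs and the lifting of measures to a graph are standard devices. Crismale [4] also discards a small set outside which the damage converges uniformly, for a quadratic hardening energy and with different tools.

## 2. The cut-off

The lemma says that, up to an error of order $1/k$, one may integrate by parts as if $\chi_k$ were constant.

**Lemma.** *Let $0<s<n-1$ and $0\le f\in L^1(\Omega)$. For every $x\in\Omega$ and $k\ge1$ put*

$$
P(x):=\int_\Omega\frac{f(y)}{|x-y|^{s}}\,dy,\qquad
\chi_k(x):=\Big(1-\frac1k\log\big(1+P(x)\big)\Big)^+,
$$

*with $\chi_k=0$ where $P=\infty$. Let $v\in BD(\Omega)$.*

*(a) We have $P<\infty$, and hence $\chi_k\to1$, almost everywhere for $\mathcal L^n+|\mathrm Ev|$.*

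*(b) There is $C=C(n,s)$ such that, for all $\psi\in C_c^\infty(\Omega)$,*

$$
\Big|\int_\Omega\chi_k\psi\,d\mathrm Ev\Big|
\le C\|\nabla\psi\|_\infty\|v\|_{L^1}+\frac Ck\|\psi\|_\infty|\mathrm Ev|(\Omega).
$$

*Proof.* For a unit vector $\xi$, let $\pi_\xi$ be the orthogonal projection onto $\xi^\perp$. The scalar measure $\mathrm E_\xi v:=\mathrm Ev\,\xi\cdot\xi$ is the distributional derivative $\partial_\xi(v\cdot\xi)$. For every $\psi\in C_c^\infty(\Omega)$ and every bounded Borel function $g$ on $\xi^\perp$,

$$
\int_\Omega(g\circ\pi_\xi)\,\psi\,d\mathrm E_\xi v=-\int_\Omega(g\circ\pi_\xi)\,(\partial_\xi\psi)\,(v\cdot\xi)\,dx. \tag{1}
$$

For smooth $g$ this is integration by parts, since $\partial_\xi(g\circ\pi_\xi)=0$. Each side is the integral of $g$ against a finite signed measure on $\xi^\perp$. These two measures therefore coincide, which gives (1) for all bounded Borel $g$.

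We compare $P$ with the potential

$$
P_\xi(x):=\int_\Omega\frac{f(y)}{|\pi_\xi(x-y)|^{s}}\,dy\ \ge\ P(x),
$$

which depends on $x$ only through $\pi_\xi x$. By Fatou's lemma, $P$ and $(x,\xi)\mapsto P_\xi(x)$ are lower semicontinuous, hence Borel.

(a) Since $s<n-1$, the kernel $|\pi_\xi z|^{-s}$ is locally integrable, so $P_\xi\in L^1(\Omega)$. Thus $P\le P_\xi<\infty$ holds $\mathcal L^n$-a.e. in $\Omega$. Apply (1) with $g\circ\pi_\xi=\mathbf 1_{\{P_\xi=\infty\}}$. The right side is zero for all $\psi$, so $\mathrm E_\xi v$ vanishes on all Borel subsets of $\{P_\xi=\infty\}$. A Borel set $B\subset\{P=\infty\}$ therefore satisfies $\mathrm Ev(B)\xi\cdot\xi=0$ for every $\xi$, that is, $\mathrm Ev(B)=0$. Hence $|\mathrm Ev|(\{P=\infty\})=0$.

(b) Let $\sigma$ be the uniform probability measure on the unit sphere. Rotation invariance and Fubini's theorem give, at every $x$,

$$
\int P_\xi(x)\,d\sigma(\xi)=c\,P(x),\qquad c:=\int(1-\xi_1^2)^{-s/2}\,d\sigma(\xi). \tag{2}
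$$

The constant $c$ is a multiple of $\int_0^\pi(\sin\theta)^{n-2-s}\,d\theta$, which is finite because $s<n-1$.

Put $\chi_{k,\xi}:=\big(1-\frac1k\log(1+P_\xi)\big)^+$. Where $P=\infty$, both $\chi_k$ and $\chi_{k,\xi}$ vanish. Elsewhere, $\log t\le t-1$ gives

$$
0\le\chi_k-\chi_{k,\xi}\le\frac1k\log\frac{1+P_\xi}{1+P}\le\frac1k\,\frac{P_\xi}{1+P}.
$$

Hence, by (2),

$$
\int|\chi_k(x)-\chi_{k,\xi}(x)|\,d\sigma(\xi)\le\frac ck\qquad\text{for every }x\in\Omega. \tag{3}
$$

Let $A:=\int_\Omega\chi_k\psi\,d\mathrm Ev\in\mathbb M$. Write $\chi_k=\chi_{k,\xi}+(\chi_k-\chi_{k,\xi})$ and apply (1) to the first summand. This yields

$$
|A\xi\cdot\xi|\le\|\nabla\psi\|_\infty\|v\|_{L^1}+\|\psi\|_\infty\int_\Omega|\chi_k-\chi_{k,\xi}|\,d|\mathrm Ev|.
$$

Integrate in $\xi$ and use (3). The claim follows because $A\mapsto\int|A\xi\cdot\xi|\,d\sigma(\xi)$ is a norm on the finite-dimensional space $\mathbb M$. ∎

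## 3. Proof of the Theorem

Constants $C$ below do not depend on $k$, $x$ or $r$. Note that $\sup_k|p_k|(\Omega)<\infty$.

**Step 1. Choice of the cut-off.** Since $\gamma>1$, we can fix $s$ with $\max\{0,n-\gamma\}<s<n-1$. Put

$$
\kappa:=s+\gamma-n>0,\qquad r_k:=12^{-k/\kappa}.
$$

(For $\gamma=n$ one can take $s=\kappa=\frac12$.)

By Rellich's theorem $\alpha_k\to\alpha$ in $L^1_{\rm loc}(\Omega)$, and hence in $L^1(\Omega)$ by the bound in $L^\gamma$. Passing to a subsequence, we may assume that $\mathcal G(\alpha_k,p_k)$ tends to the original lower limit and that

$$
\|\alpha_k-\alpha\|_{L^1}+\|u_k-u\|_{L^1}\le r_k^{\,n+2}. \tag{4}
$$

For this subsequence, let $P$ and $\chi_k$ be the functions of the Lemma with

$$
f:=\sum_{k\ge1}2^{-k}|\nabla\alpha_k|^\gamma\in L^1(\Omega).
$$

Observe that $P<3^k$ wherever $\chi_k>0$.

**Step 2. Uniform approximation where $\chi_k>0$.** Let $\eta_r=r^{-n}\eta(\cdot/r)$ be a standard mollifier supported in $B_r(0)$. Extend $\alpha_k$ and $\alpha$ by zero, and put $a_k:=\eta_{r_k}*\alpha$. Then $a_k\to\tilde\alpha$ at every Lebesgue point of $\alpha$. The usual convolution bounds and (4) give

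$$
\|\nabla a_k\|_\infty\le Cr_k^{-n-1},\qquad\|\eta_{r_k}*\alpha_k-a_k\|_\infty\le Cr_k^2. \tag{5}
$$

Let $x$ be a Lebesgue point of $\alpha_k$ with $\chi_k(x)>0$ and $\operatorname{dist}(x,\partial\Omega)>r_k$. For $0<r\le r_k$,

$$
\int_{B_r(x)}|\nabla\alpha_k|^\gamma\,dy\le2^kr^sP(x)\le6^kr^s .
$$

By Hölder's inequality,

$$
\big|\partial_r(\eta_r*\alpha_k)(x)\big|
=\Big|\int\eta(z)\,z\cdot\nabla\alpha_k(x-rz)\,dz\Big|
\le C\big(6^kr^{s-n}\big)^{1/\gamma}.
$$

Since $(s-n)/\gamma=\kappa/\gamma-1$, integration over $0<r<r_k$ gives

$$
|\tilde\alpha_k(x)-(\eta_{r_k}*\alpha_k)(x)|\le C(6^kr_k^\kappa)^{1/\gamma}=C\,2^{-k/\gamma}.
$$

Together with (5), this shows that at all such points

$$
|\tilde\alpha_k(x)-a_k(x)|\le C\big(2^{-k/\gamma}+r_k^2\big). \tag{6}
$$

**Step 3. Passage to the limit.** We claim that, for every $\varphi\in C_c^\infty(\Omega\times\mathbb R)$,

$$
\int_\Omega\chi_k\,\varphi(x,\tilde\alpha_k)\,dp_k\longrightarrow\int_\Omega\varphi(x,\tilde\alpha)\,dp. \tag{7}
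$$

Put $\psi_k(x):=\varphi(x,a_k(x))$. These functions belong to $C_c^\infty(\Omega)$, are uniformly bounded, and satisfy $\|\nabla\psi_k\|_\infty\le Cr_k^{-n-1}$ by (5).

The function $\varphi$ is Lipschitz with compact support, and $|p_k|$-almost every point is a Lebesgue point of $\alpha_k$. So, by (6), the left side of (7) differs by $o(1)$ from

$$
\int_\Omega\chi_k\psi_k\,dp_k
=\int_\Omega\chi_k\psi_k\,d\mathrm E(u_k-u)-\int_\Omega\chi_k\psi_k\,(e_k-e)\,dx+\int_\Omega\chi_k\psi_k\,dp .
$$

By part (b) of the Lemma and (4), the first term on the right has norm at most $C(r_k+1/k)$, which tends to $0$.

By part (a) with $v=u$, we have $\chi_k\psi_k\to\varphi(\cdot,\tilde\alpha)$ boundedly and almost everywhere for $\mathcal L^n+|p|$. By dominated convergence, this convergence is strong in $L^{q/(q-1)}(\Omega)$ and in $L^1(|p|)$. Hence the second term tends to $0$, and the third tends to the right side of (7). This proves the claim.

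**Step 4. Conclusion.** Define $\mathbb M$-valued measures on $\Omega\times\mathbb R$ as follows. Let $\mu_k$ be the image of $\chi_kp_k$ under $x\mapsto(x,\tilde\alpha_k(x))$, and let $\mu$ be the image of $p$ under $x\mapsto(x,\tilde\alpha(x))$. Their masses are bounded, so (7) says that $\mu_k\overset{*}{\rightharpoonup}\mu$.

These maps preserve the coordinate $x$. Therefore $|\mu_k|$ is the image of $\chi_k|p_k|$, and $\frac{d\mu_k}{d|\mu_k|}(x,t)=\frac{dp_k}{d|p_k|}(x)$. The same holds for $\mu$ and $p$, without the cut-off. Reshetnyak's theorem with $U=\Omega\times\mathbb R$ and $F=G$ now gives

$$
\mathcal G(\alpha,p)
\le\liminf_{k\to\infty}\int_\Omega\chi_k\,G\Big(x,\tilde\alpha_k,\frac{dp_k}{d|p_k|}\Big)\,d|p_k|
\le\liminf_{k\to\infty}\mathcal G(\alpha_k,p_k),
$$

where the last inequality uses $\chi_k\le1$ and $G\ge0$. ∎

**Remark.** The cut-off in (7) cannot be omitted. Examples 3.1 and 3.7 of [5] show that the limit of $\tilde\alpha_k\mathrm Eu_k$ can differ from $\tilde\alpha\,\mathrm Eu$, by an atom when $\gamma=n=2$ and by a measure on a segment when $\gamma<n=2$. The second example is what confines the method of [5] to the critical exponent. The factor $\chi_k$ removes both kinds of defect.
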